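\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Sj}{\mathcal{S}_j}

\title{Nearly Tight Bounds for Randomized Online Load Balancing\\ in the Two-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online load balancing on unrelated machines, where the cost is the sum of the squared loads. Borst and Kashaev (SODA'27) gave a $4.9843$-competitive randomized algorithm, and Huang, Patton, Yang and Zhao recently improved the ratio to $4.69$. The best lower bound was $4$, the optimal ratio of the fractional problem. We show that the optimal randomized ratio lies between $\coth(1/4)\approx 4.083$ and $4.3$. In particular, randomized algorithms cannot match fractional ones. The upper bound uses a new online rounding scheme, in which each job is offered to the machines in one fixed random order and each machine answers by pivotal sampling. The $4.3$-competitive algorithm computes a fixed point for each job. A simpler variant needs only water-filling and is $4.6$-competitive. We also show that $\coth(1/4)$ is the exact limit of the optimal ratio when every machine has $d$ identical copies and $d\to\infty$.
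\end{abstract}

\section{Introduction}
In online load balancing on unrelated machines, jobs arrive one at a time. Job $j$ comes with a set of feasible machines and a weight $w_{ij}$ on each of them, and it must be placed at once and for good. The load of a machine is the total weight that it receives, and the cost is the sum of the squared loads. An algorithm is $R$-competitive if, on every instance, its expected cost is at most $R$ times the offline optimum.

The deterministic problem is settled. The greedy algorithm has ratio $3+2\sqrt2\approx5.828$ \cite{AAG95}, and this is optimal \cite{Car08}. The fractional problem is settled as well: Borst and Kashaev \cite{BK25} proved that its optimal ratio is $4$. The randomized problem lies between the two. Caragiannis \cite{Car08} obtained the ratio $5$ by rounding a fractional solution independently. Borst and Kashaev showed that independent rounding cannot do better, and reached $4.9843$ with correlated rounding. The best bound so far is $4.69$, due to Huang, Patton, Yang and Zhao \cite{HPYZ26}.

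To our knowledge, the only lower bound for general randomized algorithms was the fractional bound of $4$. This left open whether a good enough rounding scheme could close the gap entirely. We show that it cannot, and we shrink the interval containing the optimal ratio from $[4,\,4.69]$ to $[4.082,\,4.3]$.

\subsection{Our contributions}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a $4.3$-competitive randomized algorithm for online load balancing in the two-norm on unrelated machines.
\end{theorem}

This algorithm chooses each fractional assignment as a fixed point of a map defined by expectations over its own random choices. We do not claim that it runs in polynomial time. The previous bound is also improved by an efficient algorithm with a shorter analysis.

\begin{theorem}\label{thm:simple}
There is a $4.6$-competitive randomized algorithm that handles each job by one water-filling computation and one pass over its feasible machines.
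\end{theorem}

Next, we separate randomized algorithms from fractional ones. Say that an instance has \emph{multiplicity} $d$ if the machines are partitioned in advance into types of at least $d$ machines each, and no job distinguishes between machines of the same type. Every instance has multiplicity $1$.

\begin{theorem}\label{thm:lower}
For every $d\ge1$, no randomized algorithm has competitive ratio below
\[\coth(1/4)=\frac{\sqrt e+1}{\sqrt e-1}=4.0829\ldots\]
on instances of multiplicity $d$. This holds even if each job has the same weight on all its feasible machines.
\end{theorem}

This constant is exact in the limit of large multiplicity.

\begin{theorem}\label{thm:copies}
On instances of multiplicity $d$, there is a deterministic algorithm with competitive ratio
\[R_d=\frac{(1+1/d)^{d/2}+1}{(1+1/d)^{d/2}-1}.\]
\end{theorem}

We have $R_1=3+2\sqrt2$ and $R_2=5$, and $R_d$ decreases to $\coth(1/4)$. We do not determine the optimal randomized ratio for $d=1$. All numerical inequalities in this paper can be checked by hand.

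\subsection{Our techniques}
\paragraph*{Online correlated rounding.}
A single machine can keep the variance of its load small by \emph{pivotal sampling}, which accepts essentially one job per unit of fractional mass. The difficulty is that each job must be accepted by exactly one machine. We fix a random order of the machines at the start, and offer every job along this order until some machine accepts it. Since the order is the same for all jobs, the offers that a machine receives are independent of its own random choices. Each machine can therefore sample as if it were alone.

The loss is that the offers are themselves random, especially near the end of the order. If a job is spread evenly over $k$ machines, this adds about $(\ln k)/k$ times its squared weight to the cost. For large $k$ this is negligible. For small $k$, the fractional analysis has slack of order $1/k$, which pays for it. Lemma~\ref{lem:offers} shows that the net loss is small for every fractional assignment.

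\paragraph*{Primal-dual analysis.}
We use the dual solutions of \cite{BK25}. Each machine runs a few samplers, each with a \emph{reference weight} proportional to the fractional load, and sends each job to the sampler with the nearest reference. A quadratic potential bounds the variance of a sampler by the squared distances of the jobs to the reference, plus terms that describe its current state. Discarding most of these terms gives $4.6$. Moving them into the dual variable of the machine gives $4.3$.

\paragraph*{The lower bound.}
We analyze the hard instance of \cite{BK25} for integral algorithms. On the natural time scale of that instance, weights grow like $e^{t/2}$ and a machine receives one job per unit of time. We show that the $r$-th most recent job on the chosen machine is on average at most $r$ time units old. Convexity then gives the ratio $1+2\sum_{r\ge1}e^{-r/2}=\coth(1/4)$.

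\subsection{Related work}
\paragraph*{Online scheduling.}
The closest works are \cite{BK25} and \cite{HPYZ26}. The first groups jobs of similar weight on each machine and applies an online version of the rounding of Im and Shadloo \cite{IS20}. The second lets the machines race with exponential clocks that are negatively associated across jobs. Both correlate only jobs whose weight is comparable to the load, and both reduce the analysis to one machine at a time. We keep these two ideas and replace the rounding. The potential behind Theorem~\ref{thm:copies} weights the machines of a type exponentially by rank. Such weights were used for online ad assignment by Feldman, Korula, Mirrokni, Muthukrishnan and P\'al \cite{FKMMP09}, following work on $b$-matching \cite{KP00}.

\paragraph*{Dependent rounding.}
Strong negative correlation was introduced for offline scheduling by Bansal, Srinivasan and Svensson \cite{BSS16}, and developed in \cite{IS20,Har24,HLRV26}. Our single-machine sampler is classical. It is the sequential method of Chromy \cite{Chr79}, a form of pivotal sampling \cite{DT98,Sri01}, and it was used for online rounding by Naor, Srinivasan and Wajc \cite{NSW25}. Scaling an acceptance probability by the probability of being available is a standard device in online contention resolution; see \cite{Ala11}. We prove all the properties that we need.

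\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the dual bound. Section~\ref{sec:rounding} presents the rounding scheme. Theorems~\ref{thm:simple} and~\ref{thm:main} are proved in Sections~\ref{sec:simple} and~\ref{sec:main}. Section~\ref{sec:copies} treats machines with copies, and Section~\ref{sec:lower} contains the lower bound.

\section{Preliminaries}\label{sec:prelim}
\paragraph*{The online load balancing problem.}
Let $M$ be the set of machines. The jobs $1,\dots,n$ are fixed in advance by the adversary. Job $j$ has a feasible set $\Sj\subseteq M$ and weights $w_{ij}>0$ for $i\in\Sj$. (A job of weight zero on some feasible machine can be put there and ignored.) For $i\notin\Sj$ we set $w_{ij}=0$. Let $X_{ij}$ indicate that $j$ is assigned to $i$. We write $L_i=\sum_jw_{ij}X_{ij}$ and $\ALG=\sum_i\E[L_i^2]$, and we denote the offline optimum by $\OPT$.

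\paragraph*{Fractional assignments.}
A fractional assignment of job $j$ is a probability vector $(x_{ij})_{i\in M}$ supported on $\Sj$. Our fractional assignments depend only on the input seen so far, and never on the outcomes of random choices. The fractional load after job $j$ is $\ell_i^{(j)}=\sum_{k\le j}w_{ik}x_{ik}$. It satisfies
\begin{equation}\label{eq:incr}
\big(\ell_i^{(j)}\big)^2-\big(\ell_i^{(j-1)}\big)^2=x_{ij}\big(2w_{ij}\ell_i^{(j)}-w_{ij}^2x_{ij}\big).
\end{equation}

\paragraph*{The dual bound.}
Write $u_+=\max\{u,0\}$. For $w>0$ and $a\ge0$, define
\[\phi(w,a)=2wa+(w-a)_+^2=\begin{cases}a^2+w^2&\text{if }a\le w,\\ 2wa&\text{if }a\ge w.\end{cases}\]
This function is increasing and convex in $a$, and
\begin{equation}\label{eq:phi}
\phi(w,a)\ge\max\big\{2wa,\;w^2,\;wa+\tfrac34w^2\big\}.
\end{equation}
The next lemma is weak duality for the semidefinite dual solutions of \cite{BK25}. We include a direct proof.

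\begin{lemma}\label{lem:dual}
Let $R>0$ and $a_i\ge0$. If $p_j\le R\,\phi(w_{ij},a_i)$ for all $j$ and all $i\in\Sj$, then
\[\sum_jp_j-R\sum_ia_i^2\le R\cdot\OPT.\]
\end{lemma}
\begin{proof}
Suppose that an optimal solution gives machine $i$ the jobs $J_i$, of total weight $P$. Then
\[\sum_{j\in J_i}\phi(w_{ij},a_i)\le2Pa_i+(P-a_i)_+^2\le P^2+a_i^2.\]
Multiply by $R$ and sum over $i$.
\end{proof}

\section{The randomized correlated rounding}\label{sec:rounding}
\subsection{Rounding on a single machine}
A \emph{sampler} turns inputs $y\in[0,1]$ into random bits $X$. Its state consists of a \emph{phase} $m\in[0,1)$ and a bit $Z$.

\begin{algorithm}[H]
\caption{A pivotal sampler with random phase}\label{alg:sampler}
\smallskip
\textbf{Initialize:} draw $m$ uniformly from $[0,1)$, and set $Z=1$ with probability $m$ and $Z=0$ otherwise.\\
\textbf{On input} $y$:
\begin{enumerate}
\item Output $X=1$ with probability $\min\{1,y/(1-m)\}$ if $Z=0$, and with probability $(m+y-1)_+/m$ if $Z=1$. Otherwise output $X=0$.
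\item Let $\omega=\lfloor m+y\rfloor$. The new state is $m'=m+y-\omega$ and $Z'=Z+X-\omega$.
\end{enumerate}
\end{algorithm}

Input $0$ gives output $0$, input $1$ gives output $1$, and neither changes the state. Let $X_j$ be the output for input $y_j$, and let $(m_j,Z_j)$ be the state after it. Given the inputs, each $m_j$ is uniform on $[0,1)$. We ignore the null event that some $m_j$ equals $0$.

\begin{lemma}\label{lem:negcor}
Fix the inputs and the initial phase. Then $\E X_j=y_j$ and $\E Z_j=m_j$. For $k<j$ we have $\Cov(X_k,X_j)\le0$, and for $k\le j$ we have $\Cov(X_k,Z_j)\ge0$.
\end{lemma}
\begin{proof}
Consider one step, and assume $\E Z=m$. Both for $\omega=0$ and for $\omega=1$, the rule gives $Z'\in\{0,1\}$ and $\E X=y$. Hence $\E Z'=m'$.

Given the past, the mean of $X$ is an affine function of $Z$. Its slope is $-\gamma$, where $\gamma=y/(1-m)$ if $\omega=0$ and $\gamma=(1-y)/m$ if $\omega=1$. In both cases $\gamma\in[0,1]$. So every random variable $F$ determined before the step satisfies
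\begin{equation}\label{eq:cov1}
\Cov(F,X)=-\gamma\Cov(F,Z),\qquad \Cov(F,Z')=(1-\gamma)\Cov(F,Z).
\end{equation}
Moreover, $X\le Z'$ if $\omega=0$, and $Z'\le X$ if $\omega=1$. Therefore
\begin{equation}\label{eq:cov2}
\Cov(X,Z')=\begin{cases}y(1-m')&\text{if }\omega=0,\\ m'(1-y)&\text{if }\omega=1.\end{cases}
\end{equation}
The claims follow by induction.
\end{proof}

Now attach a weight $w_j\ge0$ to the $j$-th input, and let $Y_j=\sum_{k\le j}w_kX_k$. With the inputs and the initial phase fixed, define
\[V_j=\Var(Y_j),\qquad \lambda_j=\frac{\Cov(Y_j,Z_j)}{1-m_j}.\]
By Lemma~\ref{lem:negcor}, $\lambda_j\ge0$. Also $\lambda_j=m_j\big(\E[Y_j\mid Z_j=1]-\E[Y_j\mid Z_j=0]\big)\le\sum_{k\le j}w_k$. Roughly, $\lambda_j$ is the fractional load received since the phase last passed $1$.

\begin{lemma}\label{lem:var}
Let the inputs be random and independent of the sampler's own randomness, and let the weights be deterministic. Put $\overline V_j=\E V_j$ and $\Lambda_j=\E\lambda_j$.
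\begin{enumerate}
\item[(a)] For every $j$, we have $\overline V_j-\overline V_{j-1}\le w_j^2\,\E y_j$.
\item[(b)] For all real numbers $W_1,\dots,W_{n+1}$,
\[\overline V_n\le\sum_{j=1}^n(w_j-W_j)^2\,\E y_j-2\sum_{j=1}^n(W_{j+1}-W_j)\Lambda_j+W_{n+1}^2-(W_{n+1}-\Lambda_n)^2.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:negcor}. For (b), first fix the inputs and the initial phase, and define
\[Q_j(W)=V_j+\lambda_j^2-2W\lambda_j+W^2m_j.\]
We claim that
\begin{equation}\label{eq:step}
Q_j(W)\le Q_{j-1}(W)+y_j(w_j-W)^2.
\end{equation}
Drop the indices, and use primes for values after the step. Let $F=Y-WZ$ and $\mu=\Cov(F,Z)/(1-m)=\lambda-Wm$. Expanding shows that $Q=\Var F+\mu^2$. With $b=w-W$, the variable $F'$ equals $F+bX$ up to a constant.

If $\omega=0$, then \eqref{eq:cov1} and \eqref{eq:cov2} give $\Var F'=\Var F+b^2y(1-y)-2by\mu$ and $\mu'=\mu+by$. So \eqref{eq:step} holds with equality.

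If $\omega=1$, write $\mu=m\alpha$, $u=1-m$ and $v=1-y$. Then $m=m'+v$, $y=m'+u$ and $1-m'=u+v$. The same two equations give
\[\Var F'=\Var F+b^2yv-2uv\alpha b,\qquad \mu'=m'\,\frac{u\alpha+vb}{u+v}.\]
Consequently
\[Q+yb^2-Q'=m^2\alpha^2+y^2b^2+2uv\alpha b-\mu'^2\ge(v\alpha+ub)^2+m'^2(\alpha^2+b^2)-\mu'^2\ge0,\]
since $|\mu'|\le m'\max\{|\alpha|,|b|\}$. This proves \eqref{eq:step}.

Apply \eqref{eq:step} with $W=W_j$, and combine it with the identities $Q_0(W_1)=W_1^2m_0$ and
\[Q_j(W_{j+1})-Q_j(W_j)=-2(W_{j+1}-W_j)\lambda_j+(W_{j+1}^2-W_j^2)m_j.\]
Sum over $j$ and take expectations. Since $\E m_j=1/2$ for every $j$, the terms containing phases cancel. Finally, use $\E\lambda_n^2\ge\Lambda_n^2$.
\end{proof}

\subsection{Offering the jobs in a random order}
Each machine owns a few independent samplers. For each job $j$ and machine $i$, one sampler of $i$ is \emph{designated}, in a way that depends only on the input. The other samplers of $i$ receive input $0$ for this job.

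\begin{algorithm}[H]
\caption{Online rounding by sequential offers}\label{alg:round}
\smallskip
\textbf{Initialize:} draw a uniformly random order $\prec$ of the machines.\\
\textbf{When} job $j$ arrives with fractional assignment $(x_{ij})_i$:
\begin{enumerate}
\item Let $t_{ij}=\sum_{k\succeq i}x_{kj}$. Let $z_{ij}=x_{ij}/t_{ij}$ if $x_{ij}>0$, and $z_{ij}=0$ otherwise.
\item Offer $j$ to the machines in the order $\prec$ until one accepts. Machine $i$ feeds $z_{ij}$ to its designated sampler and accepts if the output is $1$. Machines that get no offer feed $0$.
\end{enumerate}
\end{algorithm}

The last machine with $x_{ij}>0$ has $z_{ij}=1$, so every job is assigned. Let $O_{ij}$ indicate that $j$ is offered to $i$. The input of the designated sampler is $y_{ij}=O_{ij}z_{ij}$. The sequence $(y_{ij})_j$ is determined by the order and by the randomness of the machines before $i$. It is thus independent of the randomness of $i$, and Lemma~\ref{lem:var} applies to each sampler of $i$ with the weights $w_{ij}$.

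Let $\overline V_i^{(j)}$ be the sum of the quantities $\overline V_j$ over the samplers of $i$, and let $\tau_{ij}=\E z_{ij}$.

\begin{lemma}\label{lem:cost}
We have $\E y_{ij}=x_{ij}$, and
\[\ALG\le\sum_i\Big(\big(\ell_i^{(n)}\big)^2+\overline V_i^{(n)}\Big)+\sum_j\Delta_j,\qquad\text{where}\quad\Delta_j=\sum_iw_{ij}^2x_{ij}(\tau_{ij}-x_{ij}).\]
\end{lemma}
\begin{proof}
Fix the order. We show by induction along it that $\E O_{ij}=t_{ij}$ and $\E[O_{ij}O_{ik}]\le t_{ij}t_{ik}$ for $j\ne k$. This is clear for the first machine. Condition on the randomness of the machines before $i$ and on the initial phases of $i$. By Lemma~\ref{lem:negcor}, a job $j$ offered to $i$ is rejected with probability $1-z_{ij}$. Two offered jobs $j,k$ are both rejected with probability at most $(1-z_{ij})(1-z_{ik})$. Since $t_{ij}(1-z_{ij})=t_{ij}-x_{ij}$, the induction step follows.

Hence, for every order, $\E y_{ij}=x_{ij}$, $\E y_{ij}^2=x_{ij}z_{ij}$ and $\E[y_{ij}y_{ik}]\le x_{ij}x_{ik}$. Under the conditioning above, $L_i$ has mean $\sum_jw_{ij}y_{ij}$, and its variance is the sum of the values $V_n$ of its samplers. Taking all expectations,
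\[\E[L_i^2]=\E\Big[\Big(\sum_jw_{ij}y_{ij}\Big)^2\Big]+\overline V_i^{(n)}\le\big(\ell_i^{(n)}\big)^2+\sum_jw_{ij}^2x_{ij}(\tau_{ij}-x_{ij})+\overline V_i^{(n)}.\qedhere\]
\end{proof}

\subsection{The cost of the offers}
The term $\Delta_j$ depends only on the weights and the fractional assignment of job $j$. We fix this job and drop its index.

\begin{lemma}\label{lem:offers}
Let $x$ be a probability vector.
\begin{enumerate}
\item[(a)] For every $i$, we have $\tau_i\le(1+x_i)/2$.
\item[(b)] For all $\beta_i\in[0,1]$, we have $\sum_i\beta_ix_i\big(\tau_i-\frac{11}4x_i\big)\le\frac1{20}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may discard the machines with $x_i=0$. For the analysis, give machine $i$ an independent exponential clock of rate $x_i$. Given the order, $z_i$ is the probability that the clock of $i$ rings before those of all machines $k\succ i$. If the clock of $i$ is the $r$-th to ring, then this event has probability $1/r$ over the order. So $\tau_i=\E[1/\operatorname{rank}(i)]$, where the rank refers to the clocks. The rank is $1$ with probability $x_i$, which gives (a).

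By linearity, it suffices to prove (b) when $\beta$ is the indicator of a nonempty set $T$. Let $\delta=\sum_{i\in T}x_i$. List $T$ as $i_1,i_2,\dots$ in the order of its clocks, and put $\pi_r=\E x_{i_r}$, with $\pi_r=0$ for $r>|T|$. Then
\[\sum_r\pi_r=\delta,\qquad\sum_{i\in T}x_i^2=\delta\pi_1.\]
The sequence $\pi_r$ is nonincreasing. Indeed, fix $i_1,\dots,i_{r-1}$ and let $t$ be the mass of the rest of $T$. Two machines $u,v$ come next, in this order, with probability $x_ux_v/(t(t-x_u))$. So the heavier one is at least as likely to come first.

Condition on the list. The gaps between consecutive clocks of $T$ are independent exponentials with rates at most $\delta$. The clocks outside $T$ have total rate $1-\delta$. So the probability that none of them rings before $i_r$ is at most $\delta^r$, and
\[\sum_{i\in T}x_i\Big(\tau_i-\frac{11}4x_i\Big)\le\sum_r\pi_r\Big(\frac1{r+1}+\frac{\delta^r}{r(r+1)}\Big)-\frac{11}4\delta\pi_1.\]
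The right side is linear in $\pi$, and $\pi$ is a convex combination of sequences $(\delta/k,\dots,\delta/k,0,0,\dots)$ with $k$ nonzero terms. It remains to show that, for all $k\ge1$,
\begin{equation}\label{eq:hk}
\delta\Big(h_k+\psi(\delta)-\frac{11}4\delta\Big)\le\frac k{20},\qquad\text{where}\quad h_k=\sum_{r=1}^k\frac1{r+1},\quad\psi(\delta)=\sum_{r\ge1}\frac{\delta^r}{r(r+1)}.
\end{equation}
The function $\psi$ is convex, with $\psi(0)=0$, $\psi(1/2)=1-\ln2<0.307$ and $\psi(1)=1$. Hence $\psi(\delta)\le\max\{0.614\,\delta,\;1.386\,\delta-0.386\}$. Maximizing the two resulting quadratics in $\delta$ bounds the left side of \eqref{eq:hk} by
\[\max\Big\{\frac{h_k^2}{8.544},\;\frac{(h_k-0.386)^2}{5.456}\Big\}.\]
This is at most $k/20$ provided that $h_k\le0.653\sqrt k$ and $h_k\le0.386+0.522\sqrt k$.

To check these two bounds, note that the increment of $h_k-c\sqrt k$ from $k$ to $k+1$ has the sign of $\sqrt{k+1}+\sqrt k-c(k+2)$. This expression is concave in $k$, and positive at $k=1$ for both values of $c$. It first becomes negative at $k=6$ for $c=0.653$, and at $k=11$ for $c=0.522$. So only these values of $k$ matter, and
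\[h_6<1.593<0.653\sqrt6,\qquad h_{11}<2.104<0.386+0.522\sqrt{11}.\qedhere\]
\end{proof}

\section{A simple randomized algorithm}\label{sec:simple}
In this section $R=4.6$. When job $j$ arrives, consider the continuous increasing functions
\[f_{ij}(t)=R\,\phi\big(w_{ij},\,0.47(\ell_i^{(j-1)}+w_{ij}t)\big),\qquad i\in\Sj.\]
Water-filling gives a fractional assignment and a level $p_j$ such that $f_{ij}(x_{ij})\ge p_j$ for all $i\in\Sj$, with equality whenever $x_{ij}>0$. We round it with Algorithm~\ref{alg:round}. Each machine has two samplers, with references $0$ and $0.24\,\ell_i^{(j)}$. The designated sampler is the one whose reference is nearest to $w_{ij}$. Let $q_{ij}$ be the squared distance from $w_{ij}$ to that reference.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Put $a_i=0.47\,\ell_i^{(n)}$. The hypothesis of Lemma~\ref{lem:dual} holds, so it suffices to show that $\ALG+R\sum_ia_i^2\le\sum_jp_j$.

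Apply Lemma~\ref{lem:var}(a) to the first sampler. Apply Lemma~\ref{lem:var}(b) to the second, with $W_j=0.24\,\ell_i^{(j)}$ and $W_{n+1}=W_n$, and drop the nonpositive terms. This gives
\[\overline V_i^{(n)}\le\sum_jx_{ij}q_{ij}+0.0576\big(\ell_i^{(n)}\big)^2.\]
If $x_{ij}>0$, then $p_j\ge Rw_{ij}^2$ by \eqref{eq:phi}. Lemma~\ref{lem:offers}(b) with $\beta_i=Rw_{ij}^2/p_j$ therefore gives
\[\Delta_j\le\frac{p_j}{20R}+\frac74\sum_iw_{ij}^2x_{ij}^2.\]
Let $b=1+0.0576+0.47^2R=2.07374$. By Lemma~\ref{lem:cost}, equation \eqref{eq:incr} and $b>7/4$,
\[\ALG+R\sum_ia_i^2\le\sum_j\Big(\frac{p_j}{20R}+\sum_ix_{ij}\big(2b\,w_{ij}\ell_i^{(j)}+q_{ij}\big)\Big).\]
So it is enough to prove $2b\,w_{ij}\ell_i^{(j)}+q_{ij}\le(1-\frac1{20R})p_j$ whenever $x_{ij}>0$. After scaling to $\ell_i^{(j)}=1$, this reads
\[4.14748\,w+\min\{w^2,(w-0.24)^2\}\le4.55\,\phi(w,0.47).\]
For $w\le0.48$, the minimum is at most $0.12w$, while the right side is at least $4.277w$. For $w\ge0.48$, the right side minus the left side equals $3.55w^2-3.66748w+0.947495$. This is positive, because $1.83374^2<3.363<3.55\cdot0.947495$.
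\end{proof}

\section{The \texorpdfstring{$4.3$}{4.3}-competitive algorithm}\label{sec:main}
We now keep the negative terms of Lemma~\ref{lem:var}(b). The constants are
\[R=4.3,\qquad B=0.95,\qquad\theta=0.9935,\qquad\kappa=(\kappa_1,\kappa_2)=\big(\tfrac19,\tfrac13\big),\qquad K=\|\kappa\|^2=\tfrac{10}{81}.\]

\subsection{Generating the fractional assignment}
Each machine has three samplers $s=0,1,2$. For job $j$, sampler $s$ of machine $i$ has reference $\kappa_s\ell_i^{(j-1)}$, where $\kappa_0=0$. The designated sampler is the one whose reference is nearest to $w_{ij}$, with ties going to the smaller index. As before, $q_{ij}$ is the squared distance from $w_{ij}$ to that reference.

Let $\Lambda_{i,s}^{(j)}$ be the quantity $\Lambda_j$ of sampler $s$ on machine $i$. Define $D_i^{(j)}\in\mathbb R^2$ and $a_i^{(j)}\ge0$ by
\begin{equation}\label{eq:a}
D_{i,s}^{(j)}=\kappa_s\ell_i^{(j)}-\Lambda_{i,s}^{(j)}\quad(s=1,2),\qquad R\big(a_i^{(j)}\big)^2=B\big(\ell_i^{(j)}\big)^2+\big\|D_i^{(j)}\big\|^2.
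\end{equation}
Each $\Lambda_{i,s}^{(j)}$ is an expectation over all random choices of Algorithm~\ref{alg:round}, including the order. So $a_i^{(j)}$ is a deterministic function of the first $j$ jobs and their fractional assignments.

When job $j$ arrives, let $x$ be a candidate fractional assignment for it. For $i\in\Sj$, define $f_{ij}(x)=R\,\phi(w_{ij},a_i^{(j)})$, where $a_i^{(j)}$ is the value that results from choosing $x$.

\begin{lemma}\label{lem:eq}
There are a fractional assignment $x$ and a number $p_j>0$ such that $f_{ij}(x)\ge p_j$ for all $i\in\Sj$, with equality whenever $x_i>0$.
\end{lemma}
\begin{proof}
We first show that $\Lambda_{i,s}^{(j)}$ is continuous in $x$. Implement the random decisions for job $j$ by comparing fixed uniform variables with the acceptance probabilities. Let $x^k\to x$. Fix the order, and let $i^*$ be the last machine in the support of $x$.

For $i\preceq i^*$ we have $t_{ij}>0$ at $x$, so $z_{ij}$ converges. The acceptance probabilities in Algorithm~\ref{alg:sampler} are continuous in the input. Hence, almost surely, for large $k$ the same machine accepts the job under $x^k$ as under $x$, and this machine is not later than $i^*$. All inputs $y_{ij}$ therefore converge almost surely.

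The new value $\lambda'$ of a sampler is bounded. By the formulas in the proof of Lemma~\ref{lem:var}, it is continuous in the input $y$ except where $m+y=1$. That event is null, because $m$ is uniform given the inputs. Dominated convergence now gives continuity.

Thus $f=(f_{ij})_{i\in\Sj}$ is continuous. Let $\Pi$ be the Euclidean projection onto the probability simplex of $\Sj$. By Brouwer's theorem, the map $x\mapsto\Pi(x-f(x))$ has a fixed point $x$. It satisfies $\langle f(x),x'-x\rangle\ge0$ for every $x'$ in the simplex. So $x$ is supported on the minimal coordinates of $f(x)$, and we take $p_j=\min_if_{ij}(x)$.
\end{proof}

\begin{algorithm}[H]
\caption{The full algorithm}\label{alg:full}
\smallskip
\textbf{When} job $j$ arrives:
\begin{enumerate}
\item On each machine, designate the sampler whose reference $\kappa_s\ell_i^{(j-1)}$ is nearest to $w_{ij}$.
\item Choose the lexicographically first fractional assignment that satisfies Lemma~\ref{lem:eq}.
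\item Round it with Algorithm~\ref{alg:round}.
\end{enumerate}
\end{algorithm}

\subsection{Constants and inequalities}
We first split $\Delta_j$ among the machines. Define
\[\sigma_{ij}=\begin{cases}\frac74w_{ij}^2x_{ij}+\frac12\big(w_{ij}^2-0.13\,p_j\big)_+&\text{if }x_{ij}\le\frac13,\\[3pt]
\frac12w_{ij}^2(1-x_{ij})&\text{if }x_{ij}>\frac13.\end{cases}\]

\begin{lemma}\label{lem:sigma}
For every job $j$, we have $\Delta_j\le(1-\theta)p_j+\sum_ix_{ij}\sigma_{ij}$.
\end{lemma}
\begin{proof}
Drop the index $j$. For machines with $x_i>1/3$, use Lemma~\ref{lem:offers}(a). For the others, write $\tau_i-x_i=\frac74x_i+(\tau_i-\frac{11}4x_i)$. In the product with the second summand, split
\[w_i^2=\min\{w_i^2,0.13p\}+(w_i^2-0.13p)_+.\]
By Lemma~\ref{lem:offers}(b), the first parts contribute at most $0.13p/20=(1-\theta)p$ in total. For the second parts, Lemma~\ref{lem:offers}(a) gives $\tau_i-\frac{11}4x_i\le\frac12$.
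\end{proof}

The next lemma contains the numerical part of the analysis.

\begin{lemma}\label{lem:local}
Suppose that $x_{ij}>0$, and write $w,x,q,\sigma,p,\ell,D$ for $w_{ij},x_{ij},q_{ij},\sigma_{ij},p_j,\ell_i^{(j)},D_i^{(j)}$. Then
\begin{align}
\theta p-\sigma&\ge2w\big((1+B)\ell+\langle\kappa,D\rangle\big)-(1+B+K)w^2x+q,\label{eq:I}\\
\theta p-\sigma&\ge2w\ell-w^2x+w^2.\label{eq:II}
\end{align}
\end{lemma}
\begin{proof}
By homogeneity, assume $\ell=1$. Then $p=R\,\phi(w,a)$, where $Ra^2=B+\|D\|^2$. In particular $a\ge\sqrt{B/R}>0.47$. The proof works for every $D\in\mathbb R^2$.

The definition of $\sigma$ gives $\sigma-w^2x\le\frac34w^2$. By \eqref{eq:phi}, $\theta p\ge\theta R(0.47w+\frac34w^2)\ge2w+3w^2$. This proves \eqref{eq:II}.

For \eqref{eq:I}, put $\Gamma(\vartheta)=\vartheta p-2w\big(1+B+\langle\kappa,D\rangle\big)$. Since $1+B+K>2.07$, it suffices to show that
\begin{equation}\label{eq:goal}
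\Gamma(\theta)\ge q+\sigma-2.07\,w^2x.
\end{equation}
The load before the job is $\ell^-=1-wx$. Comparing $w$ with the largest reference gives
\begin{equation}\label{eq:q}
q\le\Big(w-\frac13+\frac{wx}3\Big)^2=\Big(w-\frac13\Big)^2+w^2x\Big(\frac23-\frac2{9w}+\frac x9\Big).
\end{equation}
We will also use that
\begin{equation}\label{eq:large}
\tfrac79x+\tfrac12(1-x)-2.07x<0\qquad\text{for }x>\tfrac13.
\end{equation}

\paragraph*{Case 1: $w\le1/2$.}
By the Cauchy--Schwarz inequality,
\[\Big(1+B+\frac1{36}+\langle\kappa,D\rangle\Big)^2\le\Big(\frac{(1+B+1/36)^2}B+K\Big)\big(B+\|D\|^2\big)\le(\theta Ra)^2.\]
Here the first factor in the middle is less than $4.241$, while $\theta^2R>4.244$. Since $p\ge2Rwa$, we obtain $\Gamma(\theta)\ge w/18$.

Next, we claim that
\begin{equation}\label{eq:qsmall}
q\le\frac w{18}+w^2x\Big(\frac29+\frac x9\Big).
\end{equation}
The inequality $(u-\kappa_s)^2\le u/18$ holds on $[0,\frac1{18}]$ for $s=0$, on $[\frac1{18},\frac29]$ for $s=1$, and on $[\frac29,\frac12]$ for $s=2$. So if $w\le\ell^-/2$, then $q\le w\ell^-/18\le w/18$. Otherwise $\frac13<w\le\frac12$, and \eqref{eq:qsmall} follows from \eqref{eq:q}.

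If $x>1/3$, then \eqref{eq:qsmall} and \eqref{eq:large} give \eqref{eq:goal}. Suppose that $x\le1/3$. We have $p\ge2Rwa>4w\ge8w^2$, so $w^2<0.13p$ and $\sigma=\frac74w^2x$. Now \eqref{eq:goal} follows from \eqref{eq:qsmall} and $\frac29+\frac1{27}+\frac74<2.07$.

\paragraph*{Case 2: $w>1/2$.}
Let $\vartheta\ge\theta$. The number $a$ is a convex function of $D$, and $\phi(w,\cdot)$ is convex and increasing. So $\Gamma(\vartheta)$ is convex in $D$. At the point $D^*=w\kappa/\vartheta$ we have $Ra^2=B+Kw^2/\vartheta^2<4w^2$, so $a<w$. Near $D^*$ we thus have $p=B+\|D\|^2+Rw^2$. It follows that $D^*$ is a local minimizer of $\Gamma(\vartheta)$, and hence a global one. This gives
\[\Gamma(\vartheta)\ge\Big(\vartheta R-\frac K\vartheta\Big)w^2-3.9w+\vartheta B.\]
We use this bound for $\vartheta=\theta$ and for $\vartheta=\theta+0.065$:
\begin{align*}
\Gamma(\theta)&\ge P_1:=4.147w^2-3.9w+0.9438,\\
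\Gamma(\theta)-\tfrac12(w^2-0.13p)=\Gamma(\theta+0.065)-\tfrac12w^2&\ge P_2:=3.934w^2-3.9w+1.0055.
\end{align*}
The function $x\mapsto(w-\frac13+\frac{wx}3)^2-0.32w^2x$ is convex. Its values at $x=0$ and $x=1/3$ are at most
\[N_1:=w^2-0.6666w+0.1112\qquad\text{and}\qquad N_2:=1.128w^2-0.74w+0.1112,\]
respectively. Each of the four differences $c_2w^2-c_1w+c_0$ below has negative discriminant, and is therefore positive.
\[\begin{array}{c|ccc|cc}
&c_2&c_1&c_0&c_1^2&4c_2c_0\\\hline
P_1-N_1&3.147&3.2334&0.8326&<10.46&>10.48\\
P_1-N_2&3.019&3.16&0.8326&<9.99&>10.05\\
P_2-N_1&2.934&3.2334&0.8943&<10.46&>10.49\\
P_2-N_2&2.806&3.16&0.8943&<9.99&>10.03
\end{array}\]
If $x\le1/3$, then \eqref{eq:q} and the table give
\[\Gamma(\theta)-\tfrac12(w^2-0.13p)_+\ge\min\{P_1,P_2\}\ge\max\{N_1,N_2\}\ge q-0.32w^2x,\]
which is \eqref{eq:goal}. If $x>1/3$, the first row and \eqref{eq:q} give $\Gamma(\theta)\ge(w-\frac13)^2\ge q-\frac79w^2x$. Then \eqref{eq:goal} follows from \eqref{eq:large}.
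\end{proof}

\subsection{The competitive ratio guarantee}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the \emph{surplus} of machine $i$ after job $j$ as
\[S_i^{(j)}=\sum_{k\le j}x_{ik}(\theta p_k-\sigma_{ik})-\big(\ell_i^{(j)}\big)^2-\overline V_i^{(j)}.\]
Lemmas~\ref{lem:cost} and~\ref{lem:sigma} give
\begin{equation}\label{eq:alg}
\ALG\le\sum_jp_j-\sum_iS_i^{(n)}.
\end{equation}

Fix a machine and drop its index. Consider the first $j$ jobs. Apply Lemma~\ref{lem:var}(a) to sampler $0$, and Lemma~\ref{lem:var}(b) to samplers $s=1,2$ with $W_k=\kappa_s\ell^{(k-1)}$. Since $W_{k+1}-W_k=\kappa_sw_kx_k$, we get
\[\overline V^{(j)}+\big\|D^{(j)}\big\|^2\le\sum_{k\le j}x_k\Big(q_k-2w_k\sum_{s=1}^2\kappa_s\Lambda_s^{(k)}\Big)+K\big(\ell^{(j)}\big)^2.\]
By \eqref{eq:a}, $\sum_{s}\kappa_s\Lambda_s^{(k)}=K\ell^{(k)}-\langle\kappa,D^{(k)}\rangle$. Add $(1+B)(\ell^{(j)})^2$ to both sides and use \eqref{eq:incr}:
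\[\big(\ell^{(j)}\big)^2+\overline V^{(j)}+R\big(a^{(j)}\big)^2\le\sum_{k\le j}x_k\Big(2w_k\big((1+B)\ell^{(k)}+\langle\kappa,D^{(k)}\rangle\big)-(1+B+K)w_k^2x_k+q_k\Big).\]
By \eqref{eq:I}, this shows that $S^{(j)}\ge R(a^{(j)})^2$. Moreover, \eqref{eq:incr}, Lemma~\ref{lem:var}(a) and \eqref{eq:II} show that $S^{(j)}$ is nondecreasing in $j$.

Hence $S_i^{(n)}\ge Ra_i^2$, where $a_i=\max_ja_i^{(j)}$. By Lemma~\ref{lem:eq},
\[p_j\le R\,\phi(w_{ij},a_i^{(j)})\le R\,\phi(w_{ij},a_i)\qquad\text{for all }i\in\Sj.\]
Now \eqref{eq:alg} and Lemma~\ref{lem:dual} give $\ALG\le R\cdot\OPT$.
\end{proof}

\section{Machines with identical copies}\label{sec:copies}
Consider a type with exactly $d$ machines, whose loads are $L_{(1)}\ge\dots\ge L_{(d)}$. Let $\rho=1+1/d$ and $\gamma=\rho^{-d/2}$. The \emph{potential} of the type is
\[\Psi=\gamma\sum_{r=1}^d\rho^{r-1}L_{(r)}^2.\]
Each type uses its own size in this definition. The algorithm assigns each job $j$ so as to minimize the increase $p_j$ of the cost plus the sum of all potentials. For $d=1$, this is the greedy algorithm.

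Let $N(z)$ be the number of machines of the type with load greater than $z$, and let $g(z)=1+\gamma\rho^{N(z)}$. The function $g$ is nonincreasing and takes values between $g_0=1+\gamma$ and $g_1=1+1/\gamma$. It equals $g_1$ for $z<L_{(d)}$. Summing a geometric series gives
\begin{equation}\label{eq:Psi}
\frac\Psi d=\int_0^\infty2z\,(g(z)-g_0)\,dz.
\end{equation}

\begin{lemma}\label{lem:gap}
Suppose that job $j$ has weight $w$ on this type, and let $g$ and $L_{(d)}$ refer to the state before its arrival. Then
\[p_j\le F(u):=\int_u^{u+w}2z\,g(z)\,dz\qquad\text{for every }u\ge L_{(d)}.\]
\end{lemma}
\begin{proof}
Assigning the job to a machine of load $L$ raises $N$ by one on $[L,L+w)$. By \eqref{eq:Psi}, cost plus potential then increases by exactly $F(L)$. So the claim holds when $u$ is one of the loads.

Between two consecutive loads, $g(u)$ equals a constant $g^*$. There the right derivative of $F$ is
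\[2wg^*-2(u+w)\big(g^*-g(u+w)\big),\]
which is nonincreasing in $u$. So $F$ is concave on that interval, and its minimum is at an endpoint. Beyond the largest load, $F$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
Fix a type, and let $d$ be its size. Both $g$ and $L_{(d)}$ only increase over time. So Lemma~\ref{lem:gap} remains true with their final values, which we use from now on. Write $u=L_{(d)}$.

Suppose that an optimal solution gives one machine of this type the jobs $J'$, of total weight $P$. Partition $[u,u+P]$ into intervals whose lengths are the weights of these jobs. Lemma~\ref{lem:gap} and \eqref{eq:Psi} give
\begin{align*}
\sum_{j\in J'}p_j\le\int_u^{u+P}2z\,g(z)\,dz&\le g_0\big((u+P)^2-u^2\big)+\frac\Psi d-(g_1-g_0)u^2\\
&=\frac\Psi d+g_0(u+P)^2-g_1u^2.
\end{align*}
We have $R_d=(1+\gamma)/(1-\gamma)$, so $1/g_0=1/g_1+1/R_d$. The Cauchy--Schwarz inequality then gives $g_0(u+P)^2\le g_1u^2+R_dP^2$. Hence $\sum_{j\in J'}p_j\le\Psi/d+R_dP^2$.

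Sum this over all machines. The left side becomes $\ALG$ plus the sum of the potentials, and the potentials cancel. Since $R_d$ decreases in $d$, the theorem follows.
\end{proof}

\section{A lower bound for randomized algorithms}\label{sec:lower}
We use the instance of Borst and Kashaev \cite{BK25}, with every machine and every job repeated $d$ times.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are $T$ types of $d$ machines each, all initially \emph{alive}. The rounds are numbered $k=T,T-1,\dots,1$. In round $k$, there arrive $d$ jobs of weight $k^{-1/2}$, feasible on the $kd$ alive machines. Then a uniformly random alive type is retired. Placing the jobs of each round on the type retired after it shows that $\OPT\le dH_T$, where $H_T=\sum_{k\le T}1/k$. By averaging, it suffices to bound the expected cost of a deterministic algorithm from below.

Fix an integer $s\ge1$. For bookkeeping only, give each machine $s$ initial dummy jobs labelled with round $T$. In round $k$, the \emph{age} of a job from round $k'$ is $\ln(k'/k)$. Let $k_j$ be the round of job $j$. For $r\le s$, let $\alpha_{r,j}$ be the age of the $r$-th most recent job on the machine that receives $j$, just before $j$ is assigned.

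Let $A_r$ be the average, over the alive machines, of the total age of their $r$ most recent jobs. It starts at $0$, is always nonnegative, and changes in three ways.
\begin{itemize}
\item Assigning job $j$ decreases it by $\alpha_{r,j}/(k_jd)$.
\item Retiring a random type leaves its expectation unchanged.
\item Passing from round $k$ to round $k-1$ increases it by $r\ln(k/(k-1))$.
\end{itemize}
Therefore
\[\sum_j\frac{\E\alpha_{r,j}}{k_jd}\le r\ln T\le rH_T.\]
The coefficients $1/(k_jd)$ sum to $H_T$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_j\frac{\E\,e^{-\alpha_{r,j}/2}}{k_jd}\ge H_T\,e^{-r/2}.
\end{equation}

In round $k$, a real job of age $\alpha$ has weight $k^{-1/2}e^{-\alpha/2}$. For a dummy job this expression equals $T^{-1/2}$, whereas its true weight is $0$. So job $j$ increases the cost by at least
\[\frac1{k_j}+2\sum_{r=1}^s\Big(\frac{e^{-\alpha_{r,j}/2}}{k_j}-\frac1{\sqrt{k_jT}}\Big).\]
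Sum over $j$, and use \eqref{eq:jensen} together with $\sum_{k\le T}k^{-1/2}\le2\sqrt T$. The expected cost is at least
\[dH_T\Big(1+2\sum_{r=1}^se^{-r/2}\Big)-4sd.\]
Let $T\to\infty$ and then $s\to\infty$. The ratio to $dH_T$ tends to $1+2/(\sqrt e-1)=\coth(1/4)$.
\end{proof}

\section{Concluding remarks}
The optimal randomized ratio lies in $[\coth(1/4),\,4.3]$, and it tends to the left endpoint as the multiplicity grows. We conjecture that $\coth(1/4)$ is the answer without any assumption on multiplicity, but our method does not prove this. Lemma~\ref{lem:cost} needs the decisions of each machine to be negatively correlated across jobs. The behavior that is best on the instance of Section~\ref{sec:lower}, accepting jobs at regular intervals, does not have this property. Two other natural questions are whether the ratio $4.3$ can be reached in polynomial time, and whether sequential offers help for other norms or for online matching.

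\end{document}
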